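\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\q{\mathfrak{q}}
\def\om{\omega}
\def\tom{\tilde{\omega}}
\def\tA{\tilde{A}}
\def\tM{\tilde{M}}
\def\tG{\tilde{G}}
\def\Ker{\mathrm{Ker}}
\def\Exp{\mathrm{Exp}}

\begin{document}

\title{Reduction of multiplicative forms and the integrability of simple quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a quotient of a Lie algebroid carrying an IM form comes from a quotient of Lie groupoids. For a multiplicative form on a source-connected groupoid with kernel-reducible IM form, we show that the groupoid generated by the leaves of the kernel integrates the quotient exactly when certain periods are uniformly discrete. This removes from a theorem of Cabrera and Ortiz the hypothesis that the leaf space is a simple quotient. We then take up their question of when an integration by a simple quotient exists. The form is never an obstruction. We give a necessary and sufficient criterion for integrations with source-connected kernel, which covers all integrations when the kernel algebroid is transitive on the fibers. Finally, we prove that integrability of Poisson quotient data is not a Borel condition, so that it has no criterion of Crainic--Fernandes type.
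\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the reduction of multiplicative forms on Lie groupoids when the quotient is given only infinitesimally. The data is a triple $(A,\om_A,q)$, where $A$ is a Lie algebroid, $\om_A$ is a morphic (or IM) $k$-form on it, and $q:A\to\tA$ is a simple quotient for which $\om_A$ is basic. Cabrera and Ortiz \cite{CO} introduced such triples as a common framework for the reduction of Poisson and Dirac structures. The definitions are recalled at the end of this section.

\medskip

{\bf Reduction by the kernel.} The main Lie-theoretic result of \cite{CO}, Theorem 3.15, concerns a multiplicative form $\om$ on a source-connected groupoid $G$ such that $Lie(\om)$ is kernel-reducible. It states that $\Ker(\om)$ is a foliation and that, \emph{if} the projection to the leaf space is a simple quotient of Lie groupoids, then the leaf space integrates $\tA$ together with the quotient form. Theorem 3.10 there is the analogue for general $q$. The hypothesis is global, and it can fail for source-simply-connected $G$. The authors leave open the {\bf integrability problem}: which triples $(A,\om_A,q)$ are integrated by a simple quotient of some Lie groupoid carrying a basic multiplicative form?

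\medskip

{\bf Earlier work.} Jotz \cite{J} gives conditions under which the leaf space of a given multiplicative foliation is a groupoid. Brahic and Zhu \cite{BZ} obtain a homotopy exact sequence when $q$ has a complete Ehresmann connection; in that case the source-simply-connected groupoids, if they exist, solve the problem. \'Alvarez \cite{Alv} settles the case in which $A$ is the pullback of $\tA$. More recently, Lau and M\u{a}rcu\c{t} \cite{LM} have studied completeness for fibrations already given at the groupoid level. We know of no earlier criterion for the existence of a solution beyond the complete and pullback cases.

\medskip

{\bf Main results and outline.} In Section \ref{sec:red} we remove the global hypothesis. The leaf space need not be a groupoid, but it generates one. Theorem \ref{thm:main} shows that this groupoid is a Lie groupoid integrating $\tA$ if and only if a set of periods is uniformly discrete, and that $\om$ then descends to a form with trivial kernel. Under the hypothesis of \cite{CO}, this groupoid is the leaf space. For source-simply-connected $G$ the period condition only says that $\tA$ is integrable, so nothing is assumed beyond what is plainly necessary.

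In Section \ref{sec:int} we turn to the integrability problem. We first show that the form never obstructs. We then give criteria in terms of \emph{bigons}, which are pairs of $A$-paths lifting the same $\tA$-path. Theorem \ref{thm:given} treats a given groupoid. Theorem \ref{thm:exist} characterizes the triples that have a solution with source-connected kernel. When $\Ker(q)$ is transitive on the fibers of the base map, as for pullback and base-preserving quotients, every solution is of this kind. The criterion asks for a suitable discrete normal subgroupoid of the Weinstein groupoid. There is a canonical one to test when $\Ker(q)$ contains no central sections.

One would like a criterion with no such choice, expressed like that of Crainic and Fernandes \cite{CF} through canonical periods. In Section \ref{sec:poisson} we show that none exists. Already for a family of Poisson quotient data over a fixed manifold, with $A$ transitive and integrable and with quotient the symplectic $\R^4$, the integrable triples form a set that is not Borel (Theorem \ref{thm:borel}).

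\medskip

{\bf Comments on the scope of the criteria.} Proposition \ref{prop:form} and Theorem \ref{thm:borel} concern arbitrary solutions. If $\Ker(q)$ is not transitive on the fibers, there can be solutions whose kernel is not source-connected (Remark \ref{rmk:other}). We characterize these only when the groupoid is source-connected and $q$ has path lifting.

\subsection*{Simple quotients and standard facts}

Manifolds are second countable and paths are smooth. Bases and source fibers of Lie groupoids are Hausdorff, while spaces of arrows need not be. We write $s,\tau$ for source and target, $G_x=s^{-1}(x)$, and $\rho$ for anchors. Forms have degree $k\ge1$, and $k\ge 2$ when kernels are considered.

A {\bf simple quotient} of Lie algebroids $q:A\to\tA$ is a fiberwise surjective morphism covering a surjective submersion $q_M:M\to\tM$ with connected fibers $M_y=q_M^{-1}(y)$. We put $K=\Ker(q)$. Let $\q:G\to\tG$ be a morphism integrating $q$. By right invariance the maps $\q_x:G_x\to\tG_{q_M(x)}$ are submersions, hence so are $(\q,s):G\to\tG\times_{\tM}M$ and $\q$. The {\bf leaves} of $\q$ are the connected components of its fibers. It is a {\bf simple quotient} when all $\q_x$ are onto and all fibers of $\q$ are connected. Two points lie in the same component of a fiber of $\q_x$ exactly when they differ by the class of a $K$-path. The kernel $\Ker(\q)$, the preimage of the units, is source-connected exactly when the nonempty fibers of all $\q_x$ are connected.

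A morphic or multiplicative form is {\bf kernel-reducible} when it is the pullback, along a simple quotient, of a form with trivial kernel. This agrees with the definitions of \cite{CO}, by Theorem 2.33 there. A {\bf solution} for $(A,\om_A,q)$ is a simple quotient $\q$ integrating $q$, together with a $\q$-basic multiplicative form integrating $\om_A$. The triple is {\bf integrable} if it has a solution.

We use Lie's second theorem and the following results.
\begin{itemize}
\item \cite{CF}: The Weinstein groupoid $\G(A)$ consists of homotopy classes $[a]$ of $A$-paths. For $v\in\Ker(\rho)$ let $\exp(v)$ be the class of the constant path. If some neighborhood of the zero section contains no $v\neq0$ for which $\exp(v)$ is a unit, then $A$ is integrable. For integrable $A$, the groupoid $\G(A)$ is the source-simply-connected integration, and $A$-paths from $x$ correspond to paths in $\G(A)_x$ from $1_x$.
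\item \cite{BC}: On a source-connected groupoid, a multiplicative form $\om$ is determined by $Lie(\om)$. On a source-simply-connected one, every morphic form integrates. The operation $Lie$ commutes with pullback by morphisms.
\item \cite[Thm.~2.24]{CO}: If $\om_A$ is morphic and $q$-basic, its quotient $q_*\om_A$ is morphic.
\end{itemize}
Throughout, $\Phi:\G(A)\to\G(\tA)$ is the morphism $[a]\mapsto[q\circ a]$.

\section{Reduction of multiplicative forms on source-connected groupoids}\label{sec:red}

\subsection{Preliminaries: lattices and periods}

The following fact goes back to \cite{CF}; we include the short argument.

\begin{lemma}\label{lem:exp}
Let $A$ be integrable. There is a diffeomorphism $\Exp$ from a neighborhood of the zero section of $A$ onto a neighborhood of the units of $\G(A)$ such that $\Exp(v)$ lies in an isotropy group iff $\rho(v)=0$. In that case $\Exp(v)=\exp(v)$.
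\end{lemma}

\begin{proof}
Fix a linear connection on $A$. For small $v$, let $a$ be the $A$-path with $a(0)=v$ that is parallel along its base path $\gamma$, and set $\Exp(v)=[a]$. This is a diffeomorphism near the zero section \cite{CF}. In coordinates, differentiating $\gamma'=\rho(a)$ gives $|\gamma''|\le C|v||\gamma'|$ with $C$ locally uniform. For small $v$ it follows that $|\gamma'(t)-\gamma'(0)|\le|\gamma'(0)|/2$. So $\gamma$ is closed only if $\rho(v)=0$, and then $a$ is constant.
\end{proof}

\begin{definition}
A {\bf lattice} in a Lie groupoid is a normal bundle $\Lambda$ of subgroups of the isotropy groups such that
\begin{enumerate}
\item[(L1)] each element of $\Lambda$ lies on a smooth local section of $s$ with values in $\Lambda$;
\item[(L2)] some neighborhood of the units contains no other element of $\Lambda$.
\end{enumerate}
\end{definition}

The quotient by a lattice is a Lie groupoid and the projection is a local diffeomorphism: (L2) provides charts, and the transition maps are right translations by the sections in (L1). The source-connected integrations of $A$ are exactly the quotients of $\G(A)$ by lattices \cite[Thm.~1.20]{GL}.

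For the rest of this section, $G=\G(A)/\Lambda$ is source-connected and $q:A\to\tA$ is a simple quotient. Let $\Gamma$ be the smallest normal bundle of subgroups of $\G(\tA)$ containing $\Phi(\Lambda)$. This makes sense even if $\tA$ is not integrable.

\begin{definition}
The {\bf periods} of $(G,q)$ are the vectors $v\in\tA$ with $\rho(v)=0$ and $\exp(v)\in\Gamma$. They are {\bf uniformly discrete} if some neighborhood of the zero section contains no nonzero period.
\end{definition}

For instance, let $G=(\R/\Z)^2\times\R$ be the trivial bundle of tori over $\R$, let $\om=(d\theta_1+\kappa\,d\theta_2)\wedge dx$, and let $q$ be the quotient by the kernel of $Lie(\om)$. Then $\tA=T^*\R$ and the periods are $(\Z+\kappa\Z)\,dx$.

\begin{proposition}\label{prop:periods}
The following are equivalent:
\begin{enumerate}
\item the periods of $(G,q)$ are uniformly discrete;
\item $\tA$ is integrable and $\Gamma$ is a lattice;
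\item $q$ integrates to a Lie groupoid morphism defined on $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Every $v$ for which $\exp(v)$ is a unit is a period, so $\tA$ is integrable. Lemma \ref{lem:exp} gives (L2). Each element of $\Phi(\Lambda)$ lies on a local section $\Phi\circ\lambda\circ\varsigma$, where $\lambda$ is a local section of $\Lambda$ and $\varsigma$ is one of $q_M$. Products, inverses and conjugates by local bisections of these sections take values in $\Gamma$ and pass through all its elements. This gives (L1), hence (2).

Under (2), $\Phi$ descends to $G\to\G(\tA)/\Gamma$, which gives (3). Under (3), the image of $G$ lies in a source-connected integration $\G(\tA)/\Gamma'$. Uniqueness in Lie's second theorem gives $\Phi(\Lambda)\subset\Gamma'$, so $\Gamma\subset\Gamma'$. Now (1) follows from (L2) for $\Gamma'$ and Lemma \ref{lem:exp}.
\end{proof}

When these conditions hold we write
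$$\q:G\to G_q:=\G(\tA)/\Gamma$$
for the morphism induced by $\Phi$.

\subsection{The groupoid generated by the leaves}

Given a foliation of $G$, consider the morphisms from $G$ to abstract groupoids that are constant on the leaves. The target of the universal such morphism is the {\bf groupoid generated by the leaves}. Its generators are the leaves, and its relations say that the leaf of $gh$ is the product of the leaves of $g$ and $h$. The next proof is an instance of the monodromy principle \cite{BM}. Compare \cite{FM}, where $\G(A)$ is generated by a local groupoid.

\begin{proposition}\label{prop:univ}
If the periods are uniformly discrete, then $G_q$ is the groupoid generated by the leaves of $\q$. If $q$ integrates to a simple quotient of $G$, that quotient is isomorphic to $\q:G\to G_q$.
\end{proposition}

\begin{proof}
Let $f:G\to\C$ be a morphism that is constant on the leaves, and let $\hat f$ be its pullback to $\G(A)$. Since the $M_y$ are connected, $f$ induces a map $\bar f$ from $\tM$ to the objects of $\C$. As $\Phi$ is a submersion, near each unit $1_x$ we have $\hat f=\varphi\circ\Phi$ for a unique germ of map $\varphi$ at $1_y$, where $y=q_M(x)$. This germ is locally constant in $x\in M_y$. It therefore depends only on $y$, and we denote it by $\varphi_y$.

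Call a map $F$ from an open subset of $\G(\tA)_y$ to $\C$ \emph{horizontal} if, for each $b$ in its domain, $F(b)$ has target $\bar f(\tau(b))$ and
$$F(cb)=\varphi_{\tau(b)}(c)\,F(b)\quad\text{for all $c\in\G(\tA)_{\tau(b)}$ near the unit.}$$
If $F$ and $F'$ are horizontal, then $b\mapsto F(b)^{-1}F'(b)$ is locally constant.

Horizontal maps exist near any $b$, with any value $z$ at $b$ having the correct target. Indeed, choose $x\in M_{\tau(b)}$ and a local section $\varsigma$ of $\Phi_x$ through $1_x$, and set $F(cb)=\hat f(\varsigma(c))\,z$. For $c'$ near a unit, the arrow $\varsigma(c'c)\varsigma(c)^{-1}$ is near a unit and projects to $c'$. So $\hat f$ sends it to $\varphi_{\tau(c)}(c')$, and $F$ is horizontal.

Thus horizontal maps form a locally constant sheaf on the simply connected manifold $\G(\tA)_y$. There is a unique global one sending $1_y$ to a unit. Letting $y$ vary, we obtain $F:\G(\tA)\to\C$. For fixed $b$, the map $b'\mapsto F(b'b)F(b)^{-1}$ is horizontal and sends the unit to a unit, so $F$ is a morphism. The morphisms $F\circ\Phi$ and $\hat f$ agree near the unit of each source fiber, hence everywhere. In particular $F$ sends $\Phi(\Lambda)$, and therefore $\Gamma$, to units. So $f$ factors through $G_q$. The factorization is unique, because the image of $\q$ contains a neighborhood of the unit in each source fiber and so generates $G_q$.

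Now let $\q':G\to\tG$ be a simple quotient integrating $q$. Then $\tG$ is source-connected, and the proof of Proposition \ref{prop:periods} gives $\q'=p\circ\q$ for a surjective local diffeomorphism $p:G_q\to\tG$. The fibers of $\q'$ are thus the leaves of $\q$, so $\q=r\circ\q'$ for a map $r$. Composable pairs of $\tG$ lift to composable pairs of $G$, so $r$ is a morphism. Uniqueness of factorizations gives $r\circ p=\mathrm{id}$, and $p$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:descend}
Suppose that the periods are uniformly discrete, and let $\om$ be a multiplicative form on $G$ with $Lie(\om)$ $q$-basic. Then $\om=\q^*\tom$ for a unique multiplicative form $\tom$ on $G_q$, and $Lie(\tom)=q_*Lie(\om)$. If $q_*Lie(\om)$ has trivial kernel, so does $\tom$.
\end{proposition}

\begin{proof}
Let $\bar\om$ be the multiplicative form on $\G(\tA)$ integrating $q_*Lie(\om)$. Then $\Phi^*\bar\om$ is the pullback of $\om$ to $\G(A)$, since both have the same morphic form. A local section $\lambda$ of $\Lambda$ projects to the unit section of $G$, on which $\om$ vanishes. Hence $\gamma^*\bar\om=0$ for the sections $\gamma=\Phi\circ\lambda\circ\varsigma$ used in Proposition \ref{prop:periods}. By multiplicativity, this property passes to products, inverses and conjugates by local bisections. So every element of $\Gamma$ lies on a local section $\gamma$ of $\Gamma$ whose right translation satisfies
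$$R_\gamma^*\bar\om=\bar\om+s^*\gamma^*\bar\om=\bar\om.$$
Therefore $\bar\om$ descends to a multiplicative form $\tom$ on $G_q$, and $\q^*\tom=\om$. The last equation determines $Lie(\tom)$, hence $\tom$.

Let $\tilde\mu:\tA\to\Lambda^{k-1}T^*\tM$ be the first component of $Lie(\tom)$, so that $i_{e^R}\tom=\tau^*\tilde\mu(e)$ for the right-invariant vector field $e^R$ of a section $e$. If $Lie(\tom)$ has trivial kernel, then $\tilde\mu$ is injective and no nonzero vector of $T\tM$ contracts to zero with all the forms $\tilde\mu(e)$; see \cite[Lemma 2.28]{CO} and its proof. The displayed property of $e^R$ then shows that $T\tau$ kills $\Ker(\tom)$. Inversion changes the sign of $\tom$, so $Ts$ kills it too. A vector of $\Ker(\tom)$ is thus a value of some $e^R$ at which $\tilde\mu(e)$ vanishes, and so it is zero.
\end{proof}

These three propositions extend \cite[Thm.~3.10]{CO}. For the quotient by the kernel they give the following, where $\Ker(\om)$ is a foliation by \cite[Thm.~3.15]{CO}.

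\begin{theorem}\label{thm:main}
Let $\om$ be a multiplicative $k$-form on a source-connected Lie groupoid $G$. Suppose that $Lie(\om)$ is kernel-reducible, with quotient $q:A\to\tA$. The following are equivalent:
\begin{enumerate}
\item the groupoid generated by the leaves of $\Ker(\om)$ has a Lie groupoid structure for which the canonical map from $G$ integrates $q$;
\item the periods of $(G,q)$ are uniformly discrete.
\end{enumerate}
In this case that groupoid is $G_q$, and $\om=\q^*\tom$ for a multiplicative form $\tom$ with trivial kernel that integrates $q_*Lie(\om)$.

If $\om$ is kernel-reducible, the conditions hold and $G_q$ is the leaf space. If $G$ is source-simply-connected, they hold iff $\tA$ is integrable, and then $G_q=\G(\tA)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:periods} shows that (1) implies (2). Under (2), Proposition \ref{prop:descend} provides $\tom$ and shows that $\Ker(\om)=\Ker(T\q)$, so Proposition \ref{prop:univ} gives (1). If $\om$ is kernel-reducible, the projection to its leaf space is a simple quotient integrating $q$ \cite[Lemma 3.12]{CO}, and Propositions \ref{prop:periods} and \ref{prop:univ} apply. If $G=\G(A)$, then $\Gamma$ consists of the units.
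\end{proof}

\section{Integration of simple quotients}\label{sec:int}

\subsection{The form is not an obstruction}

\begin{proposition}\label{prop:form}
If $q$ integrates to a simple quotient, then it integrates to a simple quotient onto $\G(\tA)$ with the same kernel. Consequently, $(A,\om_A,q)$ is integrable iff $q$ integrates to a simple quotient. If $q$ is the quotient by the kernel of $\om_A$, the resulting multiplicative form is kernel-reducible.
\end{proposition}

\begin{proof}
Let $\q:G\to\tG$ be a simple quotient integrating $q$, and put $G'=G\times_{\tG}\G(\tA)$. The map $\G(\tA)\to\tG$ is a local diffeomorphism, so $G'$ is a Lie groupoid with algebroid $A$. The projection $\q':G'\to\G(\tA)$ integrates $q$ and is onto on source fibers. Its fibers are copies of fibers of $\q$, and its kernel is that of $\q$. Integrate $q_*\om_A$ on $\G(\tA)$ and pull it back along $\q'$. The last assertion follows from Proposition \ref{prop:descend} applied to $\G(A)$.
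\end{proof}

\subsection{Path lifting and bigons}

By a \emph{reparametrization} we mean a smooth non-decreasing surjection $\theta:[0,1]\to[0,1]$. It may be constant on intervals.

\begin{definition}
A {\bf lift} of an $\tA$-path $b$ is an $A$-path $a$ with $q(a(t))=\theta'(t)\,b(\theta(t))$ for some reparametrization $\theta$. We say that $q$ has {\bf path lifting} if every $\tA$-path has a lift from every point over its initial point. A {\bf bigon} is a pair $(a_0,a_1)$ of lifts of one path with the same initial point. It {\bf closes} in an integration $G$ of $A$ if $[a_1]=[c][a_0]$ in $G$ for some $K$-path $c$.
\end{definition}

A lift may thus pause and move along $K$. The following lemma replaces parallel transport. In it, a lift of a path $h$ means a path projecting to $h\circ\theta$ for some $\theta$.

\begin{lemma}\label{lem:sub}
Let $f:Y\to Y'$ be a submersion of Hausdorff manifolds, and let $u\in Y$.
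\begin{enumerate}
\item If $f$ is onto with connected fibers, every path from $f(u)$ has a lift from $u$.
\item Let $Y$ be connected, $Y'$ simply connected, and $\approx$ an equivalence relation on $Y$. Suppose that every path from $f(u)$ has a lift from $u$, and that any two such lifts of one path have equivalent endpoints. Then $f$ is onto and each fiber lies in a single class.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subdivide the path into pieces that lift through local sections. Join $u$ and the successive pieces by paths in the fibers, and reparametrize so as to be stationary near the junctions.

For (2), surjectivity is clear. Let $C(h)$ be the class containing the endpoints of the lifts of $h$. Let $h_\epsilon$ be a smooth homotopy with fixed endpoints, and let $g$ project to $h_{\epsilon_0}\circ\theta$. Choose any Ehresmann connection for $f$. By compactness, for $\epsilon$ near $\epsilon_0$ we can transport all the points $g(t)$ along the curves $\epsilon\mapsto h_\epsilon(\theta(t))$. This gives a lift of $h_\epsilon$ with the same endpoints as $g$. So $C(h_\epsilon)$ is locally constant, and $C(h)$ depends only on $h(1)$. Finally, each point of $Y$ is the endpoint of a path from $u$, and this path is a lift of its own projection.
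\end{proof}

\begin{proposition}\label{prop:bigon}
Suppose that $q$ has path lifting and that $G=\G(A)/\Lambda$ has uniformly discrete periods.
\begin{enumerate}
\item The map $\q:G\to G_q$ is a simple quotient iff, for every bigon, $[a_0]$ and $[a_1]$ lie on the same leaf. This holds in particular if all bigons close in $G$.
\item If $\Lambda\subset\Ker(\Phi)$ and all bigons close in $G$, then $\Ker(\q)$ is source-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The two sides of a bigon have the same image under $\q$, so the condition in (1) is necessary. Assume it. Apply Lemma \ref{lem:sub}(2) to $\Phi_x$, declaring two points equivalent if their images in $G$ lie on the same leaf. We find that $\Phi_x$, and hence $\q_x$, is onto. Moreover, for $b\in\G(\tA)_y$ and $x\in M_y$, the set $\Phi_x^{-1}(b)$ is mapped into one leaf. Since $s:\Phi^{-1}(b)\to M_y$ is a submersion, this leaf is locally constant in $x$. So it is a leaf $C(b)$ depending only on $b$.

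For $\lambda\in\Lambda_x$, choose $g\in\Phi_x^{-1}(b)$. The arrows $g$ and $g\lambda$ have the same image in $G$, so $C(b\,\Phi(\lambda))=C(b)$. Also $b\,\Phi(\lambda)\,b^{-1}=\Phi(g\lambda g^{-1})$. Hence the bundle of groups generated by $\Phi(\Lambda)$ is already normal, and it equals $\Gamma$. It follows that $C$ is constant on $b\,\Gamma_y$. The fiber of $\q$ over this coset is therefore the single leaf $C(b)$.

In (2) we have $G_q=\G(\tA)$. Apply Lemma \ref{lem:sub}(2) again, now declaring two points equivalent if their images in $G$ differ by a $K$-path. This shows that the fibers of $\q_x$ are connected.
\end{proof}

Following \cite{BZ}, a {\bf complete connection} is a splitting $q_M^*\tA\to A$ of $q$ for which every $\tA$-path has a horizontal lift from every point over its initial point. If $q_M$ is proper, every splitting is complete.

\begin{theorem}\label{thm:given}
In the setting of Theorem \ref{thm:main}, suppose that $q$ has path lifting. Then $\om$ is kernel-reducible iff the periods of $(G,q)$ are uniformly discrete and the two sides of every bigon lie on the same leaf of $\Ker(\om)$. If $q$ has a complete connection, for instance if $q_M$ is proper, then $\om$ is kernel-reducible iff the periods are uniformly discrete.
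\end{theorem}

\begin{proof}
The first assertion combines Theorem \ref{thm:main} with Proposition \ref{prop:bigon}. For the second, we may assume that the periods are uniformly discrete. By right translation, a complete connection induces a complete Ehresmann connection for $\Phi_x$. So $\Phi_x$ is a fiber bundle with connected total space and simply connected base, and its fibers are connected. Hence all bigons close in $\G(A)$, and so in $G$.
\end{proof}

\subsection{Existence of solutions}

We now let the groupoid vary. We say that $q$ is {\bf uniform} if $\rho(K)=\Ker(Tq_M)$.

\begin{lemma}\label{lem:uniform}
If $q$ is uniform, then it has path lifting, and every simple quotient integrating it has source-connected kernel.
\end{lemma}

\begin{proof}
Let $b$ be an $\tA$-path. By Lemma \ref{lem:sub}(1), its base path has a lift $\gamma$ to $M$ from any given point, with some reparametrization $\theta$. Then $(\gamma',\theta'\,b\circ\theta)$ is a path in $TM\times_{T\tM}\tA$. By uniformity, $(\rho,q)$ maps $A$ fiberwise onto this bundle over $M$, and a splitting gives a lift of $b$.

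Let $\q$ be a simple quotient integrating $q$. Then $\K=\q^{-1}(1_y)$ is a connected Lie groupoid over $M_y$ with transitive algebroid $K|_{M_y}$. Left- and right-invariant vector fields therefore span $T\K$. So the double cosets of the source-connected component $\K^0$ are open. They partition $\K$, whence $\K=\K^0$.
\end{proof}

Suppose that $A$ and $\tA$ are integrable. Consider the local sections $\lambda$ of $s$ in $\G(A)$ that take values in the isotropy groups of $\Ker(\Phi)$ and whose conjugation action on $A$ is the identity. Let $\Lambda_q$ be the union of their images. The next lemma is a relative variant of the construction of terminal integrations by Joshi and Villatoro \cite{JV}. A local section of $A$ is \emph{central} if its bracket with every section vanishes.

\begin{lemma}\label{lem:center}
Every lattice contained in $\Ker(\Phi)$ is contained in $\Lambda_q$. If no nonzero local section of $K$ is central in $A$, then $\Lambda_q$ is a lattice.
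\end{lemma}

\begin{proof}
Conjugation by a local section of a lattice $\Lambda$ covers the identity of $\G(A)/\Lambda$, so it acts trivially on $A$. This proves the first assertion.

By construction, $\Lambda_q$ is a normal bundle of subgroups satisfying (L1). Choose a neighborhood $O$ of the zero section in the domain of $\Exp$, so small that $q(O)$ lies in the domain of $\Exp$ for $\tA$. The brackets of the isotropy Lie algebras are locally bounded. So we may also require that, for $v\in O\cap\Ker(\rho_x)$, the operator $\mathrm{ad}_v$ on $\Ker(\rho_x)$ has spectral radius less than $1$.

Let $\lambda$ be one of the sections defining $\Lambda_q$, with $\lambda(x)\in\Exp(O)$. By Lemma \ref{lem:exp}, near $x$ we have $\lambda=\exp(v)$ for a section $v$ with values in $O\cap\Ker(\rho)$. Since $\exp(q(v))$ is a unit, $q(v)=0$. The operator $\delta=[v,\cdot]$ is a bundle endomorphism of $A$ with image in $\Ker(\rho)$, so its eigenvalues have modulus less than $1$. Conjugation by $\lambda$ acts as $e^{\pm\delta}$, so $e^\delta=\mathrm{id}$. Thus $\delta$ is diagonalizable with eigenvalues in $2\pi i\Z$, and $\delta=0$. So $v$ is central, hence zero, and (L2) holds.
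\end{proof}

We can now state the existence criterion.

\begin{theorem}\label{thm:exist}
A triple $(A,\om_A,q)$ has a solution with source-connected kernel iff
\begin{enumerate}
\item $A$ and $\tA$ are integrable;
\item $q$ has path lifting;
\item there is a lattice $\Lambda\subset\Ker(\Phi)$ such that all bigons close in $\G(A)/\Lambda$.
\end{enumerate}
In that case $\G(A)/\Lambda\to\G(\tA)$ is such a solution.

If $q$ is uniform, the triple is integrable iff (1) and (3) hold. If no nonzero local section of $K$ is central in $A$, then, given (1), condition (3) holds iff all bigons close in $\G(A)/\Lambda_q$.
\end{theorem}

\begin{proof}
Assume (1)--(3) and put $G=\G(A)/\Lambda$. Then $\Gamma$ consists of the units, so the periods are uniformly discrete and $G_q=\G(\tA)$. By Proposition \ref{prop:bigon}, $\q$ is a simple quotient with source-connected kernel. The form is obtained by pullback from $\G(\tA)$.

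Conversely, given a solution with source-connected kernel, (1) is clear. By Proposition \ref{prop:form} we may assume that it has the form $\q:G\to\G(\tA)$. Each $\q_x$ is a surjective submersion with connected fibers and connected base, so $G$ is source-connected. Hence $G=\G(A)/\Lambda$ with $\Lambda\subset\Ker(\Phi)$. Lemma \ref{lem:sub}(1), applied to $\q_x$, gives (2). The two sides of a bigon lie in one fiber of some $\q_x$, which is connected, and this gives (3).

The last two assertions follow from Lemmas \ref{lem:uniform} and \ref{lem:center}, since a bigon that closes in a groupoid also closes in its quotients.
\end{proof}

\begin{remark}\label{rmk:other}
Without uniformity there can be other solutions. Let $M=\R^2\setminus\{0\}$, and let $q=dx_1:TM\to\R$, with values in the abelian Lie algebra $\R$. The map $M\times M\to\R$, $(u,v)\mapsto u_1-v_1$, is a simple quotient, since its fibers are complements of two lines in $\R^3$. However, the segments from $(-1,0)$ to $(0,1)$ and $(0,-1)$ form a bigon whose endpoints lie on different $K$-orbits. It closes in no integration. This solution falls under Proposition \ref{prop:bigon}(1).
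\end{remark}

\section{Integrability of Poisson quotients}\label{sec:poisson}

\subsection{Poisson quotient data}

In the terminology of \cite{CO}, a triple is {\bf Poisson quotient data} when $\tA=T^*\tM$ is the cotangent algebroid of a Poisson manifold and $\om_A=q^*\om_{can}$. The form $\om_A$ is then kernel-reducible with quotient $q$. A multiplicative form integrating $\om_{can}$ on a source-connected groupoid is closed, so Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:poisson}
Let $(G,\om)$ be a source-connected integration of the pair $(A,\om_A)$ underlying Poisson quotient data. If the periods are uniformly discrete, the leaves of $\Ker(\om)$ generate a symplectic groupoid integrating $\tM$. In particular, whenever $A$ and $\tM$ are integrable, the source-simply-connected symplectic groupoid of $\tM$ is generated by the leaves of $\Ker(\om)$ in $\G(A)$.
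\end{corollary}

\subsection{A family of quotients onto symplectic $\R^4$}

Let $X$ be a connected manifold with fundamental group $\Pi$. Let $U_0,U_1,\dots$ be nonempty connected open subsets such that the image of $\pi_1(U_i)$ is a normal subgroup $H_i\subset\Pi$. Put $y_i=(i,0,0,0)\in\R^4$ and
$$M=(X\times\R^4)\setminus\bigcup_{i\ge0}\,(X\setminus U_i)\times\{y_i\}.$$
The projection $q_M:M\to\R^4$ has fiber $U_i$ over $y_i$, and fiber $X$ elsewhere. We removed a closed subset of a submanifold of codimension $4$, so $\pi_1(M)=\Pi$.

A closed $2$-form $\sigma$ on $X$, pulled back to $M$, defines the transitive algebroid $A_\sigma=TM\oplus\R$ with bracket
$$[(Y,f),(Y',f')]=\big([Y,Y'],\ Yf'-Y'f-\sigma(Y,Y')\big).$$
Let $q=Tq_M\circ\rho:A_\sigma\to T\R^4\simeq T^*\R^4$, using the standard symplectic structure, and let $\om_\sigma=q^*\om_{can}$. Then $(A_\sigma,\om_\sigma,q)$ is Poisson quotient data, and $q$ is uniform.

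For a normalized $2$-cocycle $c:\Pi\times\Pi\to\R$, let $L_c=\Pi\times\R$ be the Lie group with product $(g,z)(h,z')=(gh,z+z'+c(g,h))$.

\begin{lemma}\label{lem:family}
There is a map $c\mapsto\sigma_c$ into the closed $2$-forms on $X$, continuous from pointwise convergence to the $C^\infty$ topology, with the following properties. The algebroid $A_{\sigma_c}$ is integrable. The associated triple is integrable iff $L_c$ has a discrete normal subgroup $D$ whose image $\bar D\subset\Pi$ satisfies $\bar DH_i=\Pi$ for all $i$. In that case there is a Hausdorff source-connected solution.
\end{lemma}

\begin{proof}
Let $\hat X$ be the universal cover. Choose $\chi\in C^\infty(\hat X)$ whose translates form a locally finite partition of unity, and put $f_g(u)=\sum_{l\in\Pi}\chi(l^{-1}u)\,c(g,l)$. The cocycle identity gives $f_g(hu)+f_h(u)=f_{gh}(u)+c(g,h)$. Hence
$$(g,z)\cdot(u,t)=(gu,\ t+z+f_g(u))$$
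makes $\hat X\times\R$ a principal $L_c$-bundle over $X$. Averaging $dt$ gives the invariant connection form $\vartheta=dt+\sum_g\chi(gu)\,df_g$. Let $\sigma_c$ be the form on $X$ induced by $d\vartheta$. On each compact set it is a fixed linear function of finitely many values of $c$, which gives continuity.

The pullback $P$ of this bundle to $M$ has Atiyah algebroid $A_{\sigma_c}$. It is simply connected, being the product of $\R$ with the universal cover of $M$. So its gauge groupoid is $\G(A_{\sigma_c})$. The lattices correspond to the discrete normal subgroups $D\subset L_c$. They all lie in $\Ker(\Phi)$, because $\G(\tA)$ is the pair groupoid of $\R^4$.

For the quotient by $D$, the map $\q_x$ is the projection $P/D\to\R^4$. The components of its fiber over $y_i$ correspond to the elements of $\Pi/\bar DH_i$, and its other fibers are connected. If all fibers are connected, all bigons close. The converse holds by Proposition \ref{prop:bigon}(2). Now apply Theorem \ref{thm:exist}.
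\end{proof}

\begin{example}
Let $X$ be the $4$-torus, $U_0$ a ball, and $U_i=X$ for $i>0$. On $\Pi=\Z^4$ take $c(m,m')=m_1m_2'+\kappa\,m_3m_4'$. We need $\bar D=\Pi$, and then $D$ contains the group of commutators $\Z+\kappa\Z\subset\R$. So $\kappa$ must be rational, and for rational $\kappa$ the subgroup $D=\Z^4\times(\Z+\kappa\Z)$ works. Thus the triple is integrable iff $\kappa\in\mathbb{Q}$, and never by the source-simply-connected groupoid. The obstruction comes from periods over tori, as in the extended monodromy of \cite{CoF}.

For irrational $\kappa$, no integration of this triple satisfies the hypothesis of \cite[Thm.~3.15]{CO}. Corollary \ref{cor:poisson} still applies and produces the symplectic pair groupoid of $\R^4$.
\end{example}

\subsection{There is no Borel criterion}

Let $V$ be the set of finite sequences of natural numbers, and write $|v|$ for the length of $v$. A \emph{tree} is a subset of $V$ closed under taking initial segments. The trees form a closed subset of $\{0,1\}^V$. Those having an infinite branch form a complete analytic set, which in particular is not Borel \cite[Thm.~27.1]{Ke}.

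\begin{theorem}\label{thm:borel}
There are $X$, $U_i$ as above and a continuous map $T\mapsto\sigma_T$ from trees to closed $2$-forms on $X$ such that every $A_{\sigma_T}$ is integrable, while
$$(A_{\sigma_T},\om_{\sigma_T},q)\text{ is integrable}\iff T\text{ has an infinite branch}.$$
Hence the closed $2$-forms $\sigma$ for which $(A_\sigma,\om_\sigma,q)$ is integrable do not form a Borel set. The same holds if the form $\om_\sigma$ is omitted, or if solutions are required to be Hausdorff or source-connected.
\end{theorem}

\begin{proof}
\emph{The group and the manifold.} Let $J$ be the set of triples $j=(v,w,r)$ with $v\ne w$ in $V$ and $r\in\{1,\sqrt2\}$. Put $\bar\jmath=(\{v,w\},r)$, and let $E$ be the set of these pairs. Write $\Z^{(V)}$, $\Z^{(J)}$, $\Z^{(E)}$ for the free abelian groups on these sets, and denote basis vectors by $e$ with a subscript. Let $\Pi=\Z^{(V)}\times\Z^{(J)}\times\Z^{(E)}$ with product
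$$(a,b,u)(a',b',u')=\Big(a+a',\ b+b',\ u+u'+\sum_{j=(v,w,r)}a_vb'_j\,e_{\bar\jmath}\Big).$$
Define surjective homomorphisms $\phi_i:\Pi\to\Z$ by $\phi_i(a,b,u)=\sum_{|v|=i}a_v$, and let $H_i=\Ker(\phi_i)$.

Since $\Pi$ is countable, it is the fundamental group of a connected $5$-manifold $X$: thicken a locally finite $2$-complex. To construct $U_i$, start from a ball and successively attach thin disjoint $1$-handles along arcs representing a sequence of generators of $H_i$. General position allows this. Let $U_i$ be the increasing union of the resulting open sets. Every loop in $U_i$ lies in a finite stage, so the image of $\pi_1(U_i)$ is $H_i$.

\emph{The cocycles.} Fix a total order on $V$. Given a tree $T$, call $v\ne w$ \emph{compatible} if both belong to $T$ and one extends the other. Set $\epsilon(v,w)=1$ if $v<w$ and they are not compatible, and $\epsilon(v,w)=0$ otherwise. Define
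$$c_T\big((a,b,u),(a',b',u')\big)=\sum_{j=(v,w,r)}a_vb'_j\,\epsilon(v,w)\,r.$$
This is a homomorphism in each variable, hence a normalized cocycle. Each of its values depends on the membership in $T$ of finitely many sequences. So $\sigma_T:=\sigma_{c_T}$ is continuous in $T$.

In $L=L_{c_T}$ consider the central elements $\xi_j=(0,0,e_{\bar\jmath},\epsilon(v,w)r)$, for $j=(v,w,r)$. The commutator of $g=(a,b,u,z)$ and $g'=(a',b',u',z')$ is
\begin{equation}\label{eq:comm}
[g,g']=\prod_{j=(v,w,r)}\xi_j^{\,a_vb'_j-a'_vb_j}.
\end{equation}
By Lemma \ref{lem:family}, it remains to show that $T$ has an infinite branch iff $L$ has a discrete normal subgroup $D$ with $\phi_i(\bar D)=\Z$ for all $i$.

\emph{From a subgroup to a branch.} Given such a $D$, let $S$ be the set of $v\in V$ such that $a_v\neq0$ for some element of $D$. It contains a sequence of every length. Let $v\ne w$ belong to $S$. Taking $g'=(0,e_j,0,0)$ in \eqref{eq:comm}, we find an integer $m>0$ such that $\xi_{(v,w,r)}^m$ and $\xi_{(w,v,r)}^m$ lie in $D$ for both values of $r$. Their quotient gives
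$$m\big(\epsilon(v,w)-\epsilon(w,v)\big)\,r\in D\cap\R,\qquad r=1,\sqrt2.$$
If $v$ and $w$ were not compatible, $D\cap\R$ would contain $m$ and $m\sqrt2$, and would not be discrete. So the elements of $S$ are pairwise compatible, and $S$ is an infinite branch of $T$.

\emph{From a branch to a subgroup.} Let $S\subset T$ be an infinite branch. Let $D$ be generated by the elements $(e_v,0,0,0)$ and $\xi_{(v,w,r)}$ with $v\in S$. It is abelian, it is normal by \eqref{eq:comm}, and $\phi_i(\bar D)=\Z$ for all $i$. Two of the listed $\xi$'s share their $\Z^{(E)}$-component only if they are $\xi_{(v,w,r)}$ and $\xi_{(w,v,r)}$ with $v,w\in S$. In that case they are equal, because $v$ and $w$ are compatible. So the distinct generators have linearly independent components in $\Z^{(V)}\times\Z^{(E)}$, and $D\cap\R=0$. Since $\R$ is open in $L$, the subgroup $D$ is discrete.

This proves the equivalence. The preimage of a Borel set under a continuous map is Borel, which gives the second assertion. The variants follow from Proposition \ref{prop:form} and the last sentence of Lemma \ref{lem:family}.
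\end{proof}

\begin{remark}
By \cite{CF}, the algebroid $A_\sigma$ is integrable iff the integrals of $\sigma$ over spheres in $M$ form a discrete group. This is a Borel condition on $\sigma$, as is any condition obtained from countably many continuous invariants by countable Boolean operations. Theorem \ref{thm:borel} excludes every criterion of this kind for simple quotients. In this sense, the choice of a lattice in Theorem \ref{thm:exist} cannot be eliminated in general.
\end{remark}

\end{document}
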